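\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H^m}
\newcommand{\Ff}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A direct proof of White's regularity theorem for flat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White proved that mass-minimizing flat chains close to a disk of multiplicity $g$ are always smooth graphs of multiplicity $g$ if and only if $g$ satisfies a strong triangle inequality. We give a short proof in which one elementary estimate, iterated over dyadic balls, replaces his Bernstein theorem and blow-up arguments. No compactness theorem for chains is used, so the regularity statement extends to every complete normed abelian group.
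\end{abstract}

\maketitle

\section{Introduction}

Let $1\le m<d$ and $0<\alpha<1$, and let $G$ be a complete normed abelian group. We consider locally flat $m$-chains $M$ in $\R^d$ with coefficients in $G$ and locally finite mass. We write $|M|$ for the mass, $B_r(q)$ for an open ball, and $B_r=B_r(0)$. Weak closeness in an open set $W$ is measured by
\[
\Ff_W(M)=\inf_Q\big(|(M-\partial Q)\res W|+|Q\res W|\big),
\]
where $Q$ ranges over $(m+1)$-chains of finite mass. As in \cite{W}, $M$ is \emph{$\lambda$-minimizing} if
\begin{equation}\label{min}
(1-\lambda r)\,|M\res K|\le |M\res K+\partial Q|
\end{equation}
whenever $K$ is compact and $Q$ is compactly supported in $\{\dist(\cdot,\spt M)<r\}$. \emph{Mass-minimizing} means $0$-minimizing. An element $g\in G$ satisfies the \emph{strong triangle inequality} if
\begin{equation}\label{sti}
|g|<\inf\{|a|+|b| : a,b\in G\setminus\{0\},\ a+b=g\}.
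\end{equation}

\begin{theorem}[White {\cite[Theorem 2]{W}}]\label{main}
Suppose that closed balls in $G$ are compact. Then $g$ satisfies \eqref{sti} if and only if there is $\sigma>0$ with the following property. If $M$ is mass-minimizing and has no boundary in $B_1$, and $\Ff_{B_1}(M-g[P])<\sigma$ for an oriented $m$-plane $P$ through $0$, then $M=g[\graph f]$ in $B_{1/2}$, where $f:P\cap B_{1/2}\to P^\perp$ and $\|f\|_{C^{2,\alpha}}\le1$.
\end{theorem}

The sufficiency of \eqref{sti} has the following more general form.

\begin{theorem}\label{general}
Let $G$ be any complete normed abelian group, and let $g$ satisfy \eqref{sti}. Let $\Sigma$ be a properly embedded oriented $C^1$ $m$-manifold in an open set $U\subset\R^d$. Let $M_i$ be $\lambda$-minimizing $m$-chains with no boundary in $U$ such that $\Ff_W(M_i-g[\Sigma\cap W])\to0$ for every open $W\Subset U$. Then:
\begin{itemize}
\item[(a)] Each compact subset of $U\setminus\Sigma$ misses $\spt M_i$ for large $i$.
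\item[(b)] Each point of $\Sigma$ has a neighborhood in which $\Sigma=\graph f$ and, for large $i$, $M_i=g[\graph f_i]$. Here $f$ and $f_i$ are defined on a disk in the tangent plane, and $f_i\to f$ in $C^{1,\alpha}$.
\end{itemize}
\end{theorem}

In other words, on open sets exhausting $U$ we have $M_i=g[\Sigma_i]$, with manifolds $\Sigma_i$ converging to $\Sigma$ in $C^{1,\alpha}$ with multiplicity one.

\subsection*{Previous work}
For $G=\mathbb Z$ and $g=1$, Theorem~\ref{main} is classical and follows from Allard's theorem \cite{A}. De Pauw and Z\"ust \cite{DZ} proved regularity on a dense open subset of the support, even in Hilbert space, when $\{|a|:a\in G\}$ is closed and discrete. White proved Theorem~\ref{main}, and also Theorem~\ref{general} for groups with compact balls \cite[Theorem 12]{W}. His is the only earlier proof that I know.

The difficulty is that Allard's theorem requires density at least $|g|$ almost everywhere, while $M$ might contain tiny pieces of smaller multiplicity. White excludes these in four stages:
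\begin{itemize}
\item a closure and mass convergence theorem for $\lambda$-minimizers;
\item a Bernstein theorem for entire minimizers, proved by a limiting argument;
\item a corollary about tangent cones;
\item a blow-up at a critical scale.
\end{itemize}
The last two stages use the compactness theorem for flat chains, which requires compact balls in $G$.

\subsection*{What is new}
We prove the density bound directly, in Proposition~\ref{key}. Suppose that in some ball $M$ is nearly flat and projects with multiplicity $g$. Then the ball contains $m+1$ well-spread points of density at least $|g|$. The monotonicity formula at these points forces $M$ to lie very near the plane they span. So the same situation holds in the ball of half the radius, and we repeat.

Of the four stages above, all that remains is one comparison of $M_i$ with $g[\Sigma]$, which gives an upper mass bound. We never extract a limit chain or a limit varifold. This also yields two improvements. Theorem~\ref{general} needs no compactness assumption on $G$. And the density bound is quantitative and uses only bounded mean curvature, not minimality.

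The reduction to Allard's theorem, the curvature bound, the idea of counting multiplicities along fibres, and the examples for necessity come from \cite{W}. They are all proved here, and no result of \cite{W} is assumed. Step 2 of Proposition~\ref{key} is an elementary case of quantitative cone splitting; compare \cite{CN,NV}. Flatness is also propagated across scales without compactness in \cite{DZ}, by moment computations, and in \cite{SM}, for tangent-point energies.

\section{Standard facts}\label{facts}

Until the proof of necessity in \S\ref{last}, we assume \eqref{sti}. If $g\ne0$, scale the norm so that $|g|=1$, and fix $0<\eps\le1$ such that
\begin{equation}\label{gap}
|a|+|g-a|\ge1+\eps\qquad\text{for all }a\notin\{0,g\}.
\end{equation}
Since $|g-a|\le1+|a|$, this gives
\begin{equation}\label{discrete}
|a|\ge\eps/2\qquad\text{for all }a\ne0.
\end{equation}
If $g=0$, then \eqref{sti} says just that \eqref{discrete} holds for some $\eps$. Theorem~\ref{general} then reduces to part (a) with $\Sigma=\emptyset$, whose proof uses only \eqref{discrete}. So we assume $|g|=1$.

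Let $\omega$ be the volume of the unit $m$-ball. We use the following facts, all of which White's proof also uses.

\subsection*{Chains}
See \cite{F,DH1,DH2}. By \eqref{discrete} and \cite{W99}, every chain $M$ of locally finite mass is rectifiable. It is given by an oriented rectifiable set $S$ and a multiplicity $\gamma:S\to G\setminus\{0\}$, and its mass measure is $\mu=|\gamma|\,\Hh\res S$.

Suppose $M$ has compact support, and let $\pi$ be the orthogonal projection onto an oriented $m$-plane $P$. The multiplicity of $\pi_\#M$ at almost every $y\in P$ is the finite sum $\sum_{x\in S\cap\pi^{-1}(y)}\pm\gamma(x)$, and the area formula gives
\begin{equation}\label{area}
\int_P\ \sum_{x\in S\cap\pi^{-1}(y)}|\gamma(x)|\,dy\le|M|.
\end{equation}
By the \emph{constancy theorem}, this multiplicity is constant on each component of $P\setminus\pi(\spt\partial M)$. Every $(m+1)$-chain in $P$ is zero, so $\pi_\#\partial Q=0$ for compactly supported $(m+1)$-chains $Q$. For a Lipschitz homotopy $F$ from $F_0$ to $F_1$, the \emph{homotopy formula} is
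\begin{equation}\label{homotopy}
F_{1\#}M-F_{0\#}M=\partial F_\#([0,1]\times M)+F_\#([0,1]\times\partial M).
\end{equation}

\subsection*{Monotonicity}
See \cite[\S17]{S}. Suppose that the varifold associated with $M$ has generalized mean curvature $|H|\le\lambda$ in an open set $U$. For $\overline B_r(p)\subset U$ put
\[
\Theta(p,r)=\frac{e^{\lambda r}\mu(B_r(p))}{\omega r^m}.
\]
This is nondecreasing in $r$. The density $\Theta(p)=\lim_{r\to0}\Theta(p,r)$ is upper semicontinuous and equals $|\gamma(p)|$ almost everywhere on $S\cap U$. Moreover
\begin{equation}\label{mono}
\int_{B_r(p)}\frac{|(p-x)^\perp|^2}{|p-x|^{m+2}}\,d\mu(x)\le\omega\,\big(\Theta(p,r)-\Theta(p)\big),
\end{equation}
where $\perp$ denotes the component normal to the approximate tangent plane $T_xS$. By \eqref{discrete} and semicontinuity, $\Theta\ge\eps/2$ on $U\cap\spt M$. Hence
\begin{equation}\label{lower}
\mu(B_r(p))\ge\tfrac12\eps\, e^{-\lambda r}\omega r^m\qquad\text{if }p\in\spt M.
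\end{equation}

\subsection*{Allard's theorem}
See \cite{A} or \cite[\S24]{S}. For $0<\beta<1$ there are $\delta_A,\kappa\in(0,1)$, depending only on $m,d,\beta$, with the following property. In the setting above, suppose that $q\in\spt M$, that $\lambda r\le\delta_A$, that $\Theta(q,r)\le1+\delta_A$, and that $\Theta\ge1$ $\mu$-almost everywhere in $B_r(q)$. Then $\spt M$ coincides in $B_{\kappa r}(q)$ with a graph over an $m$-disk of radius $\kappa r$ centered at $q$. The scale-invariant $C^{1,\beta}$ norm of the graph is at most $1$.

\section{The density bound}

In this section $M$ is any $m$-chain that has no boundary in $U$ and satisfies $|H|\le\lambda\le1$ in $U$. Put $\eta=\eps/(8m)$. Call a ball $B_r(q)\Subset U$ \emph{good} if there is an oriented $m$-plane $P$ through $q$, with orthogonal projection $\pi$, such that
\begin{itemize}
\item[(i)] $\dist(x,P)\le\eta r$ for all $x\in\spt M\cap\overline B_r(q)$;
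\item[(ii)] $\pi_\#(M\res B_r(q))=g[P]$ near $q$.
\end{itemize}
The boundary of $M\res B_r(q)$ is supported in $\spt M\cap\partial B_r(q)$. So (i) and the constancy theorem imply that $\pi_\#(M\res B_r(q))$ has constant multiplicity on $P\cap B_{(1-\eta)r}(q)$. Condition (ii) says that the constant is $g$.

\begin{proposition}\label{key}
There is $c=c(m)\in(0,\frac14]$ with the following property. Let $0<\delta\le c\,\eps^{m+3}$, let $q\in\spt M$, and let $\overline B_3(q)\subset U$. If $B_1(q)$ is good and
\[
\Theta(p,2)\le1+\delta\qquad\text{for all }p\in B_1(q),
\]
then $\Theta(q)\ge1$.
\end{proposition}

\begin{proof}
Take $q=0$. We show that \emph{$B_1$ contains a point of density at least $1$, and $B_{1/2}$ is good}. By monotonicity, the hypotheses then hold again after dilation by $2$. By induction every $B_{2^{-k}}$ contains a point of density at least $1$, and upper semicontinuity gives $\Theta(0)\ge1$.

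Let $P$ and $\pi$ be the plane and projection for the good ball $B_1$.

\smallskip
\emph{Step 1: there are $m+1$ well-spread points of density at least $1$.}
Put
\[
D=P\cap B_{1-\eta},\qquad A=\{p\in B_1:\Theta(p)\ge1\},\qquad E=D\cap\pi(A).
\]
Over almost every $y\in D$, the signed multiplicities of $M\res B_1$ add up to $g$, so their norms add up to at least $1$. Over almost every $y\in D\setminus E$, each of them has norm less than $1$. If $a$ is one of them, then $a\notin\{0,g\}$ and the others add up to $g-a$. So by \eqref{gap} the norms add up to at least $1+\eps$. Now \eqref{area} gives
\[
(1+\eps)\Hh(D)-\eps\Hh(E)\le\mu(B_1)\le(1+\delta)\omega.
\]
Since $\Hh(D)\ge(1-\eps/8)\omega$ and $\delta\le\eps/4$, it follows that $\Hh(E)\ge\omega/2$.

Fix $w=w(m)>0$ so small that the $w$-neighborhood of any proper affine subspace of $P$ covers less than half of the unit disk. No such neighborhood contains $\pi(A)$. We can therefore choose $p_0,\dots,p_m\in A$ successively so that, for $j\ge1$, $\pi p_j$ is at distance at least $w$ from the affine span of $\pi p_0,\dots,\pi p_{j-1}$. As $\pi$ does not increase volumes,
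\[
\xi=(p_1-p_0)\wedge\dots\wedge(p_m-p_0)\quad\text{satisfies}\quad|\xi|\ge w^m.
\]
Let $L$ be the $m$-plane through $p_0,\dots,p_m$.

\smallskip
\emph{Step 2: $M$ is very close to $L$.}
Let $x\in S\cap B_1$ be a point at which $T_xS$ exists, and put $v_j=p_j-x$. The tangential parts of $v_0,\dots,v_m$ are $m+1$ vectors in an $m$-dimensional space, so their wedge product is zero. Replacing the $v_j$ by their tangential parts one at a time, and using $|v_j|\le2$, we get
\[
|\xi|\,\dist(x,L)=|v_0\wedge\xi|=|v_0\wedge\dots\wedge v_m|\le2^m\sum_{j=0}^m|v_j^\perp|.
\]
We have $B_1\subset B_2(p_j)$ and $\Theta(p_j,2)-\Theta(p_j)\le\delta$. So \eqref{mono} gives $\int_{B_1}|v_j^\perp|^2\,d\mu\le2^{m+2}\omega\delta$, and hence
\[
\int_{B_1}\dist(x,L)^2\,d\mu(x)\le C(m)\,\delta.
\]
Suppose some $z\in\spt M\cap\overline B_{1/2}$ had $\dist(z,L)>\eta/4$. By \eqref{lower}, the ball $B_{\eta/8}(z)$ would contribute at least
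\[
\frac{\eps\omega}{2e}\Big(\frac\eta8\Big)^{m+2}=c'(m)\,\eps^{m+3}
\]
to this integral. We choose $c<c'(m)/C(m)$, which rules this out.

Thus $\spt M\cap\overline B_{1/2}$ lies within $\eta/4$ of $L$. This set contains $0$, so it lies within $\eta/2$ of the plane $P'$ through $0$ parallel to $L$. This is (i) for $B_{1/2}$.

\smallskip
\emph{Step 3: the multiplicity over $P'$ is still $g$.}
Let $T=M\res B_{1/2}$, and let $\pi'$ be the orthogonal projection onto $P'$. Give $P'$ either orientation. By constancy, $\pi'_\#T=h[P']$ near $0$ for some $h\in G$.

Points $x\in\spt M$ with $\frac12\le|x|\le1$ have $|\pi x|\ge\frac12-\eta$. Hence $\pi_\#T=g[P]$ near $0$. Also, for $x\in\spt\partial T$,
\[
|\pi\pi'x-\pi x|\le\eta/2<|\pi x|.
\]
So the straight-line homotopy from $\pi$ to $\pi\pi'$ keeps $\spt\partial T$ away from $0$. It takes values in $P$. Thus, in the homotopy formula \eqref{homotopy} for $T$, the first term on the right is zero and the second vanishes near $0$. Therefore
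\[
\pi_\#(\pi'_\#T)=g[P]\quad\text{near }0.
\]
Since $g\ne0$, the linear map $\pi:P'\to P$ must be invertible, and then $h=\pm g$. Reversing the orientation of $P'$ if necessary gives (ii) for $B_{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{general}}

We check the hypotheses of Proposition~\ref{key} and apply Allard's theorem. Write $\mu_i$ and $\Theta_i$ for the quantities associated with $M_i$.

\smallskip
\emph{Step 1: each $M=M_i$ has $|H|\le\lambda$ in $U$.}
Let $O\Subset U$ be open, and let $X$ be a smooth vector field with compact support in $O$ and $|X|<1$. Let $K\subset O$ be a compact neighborhood of $\spt X$, and put $\phi_t(x)=x+tX(x)$ for small $t>0$. Since $X$ vanishes near the support of $\partial(M\res K)$, formula \eqref{homotopy} gives
\[
\phi_{t\#}(M\res K)=M\res K+\partial Q_t,\qquad \spt Q_t\subset\{\dist(\cdot,\spt M)<t\}.
\]
By \eqref{min}, $|\phi_{t\#}(M\res K)|\ge(1-\lambda t)\mu(K)$. Differentiating at $t=0$, for both $X$ and $-X$, gives $|\int\operatorname{div}_SX\,d\mu|\le\lambda\mu(O)$. So the total first variation measure is at most $\lambda\mu$ in $U$, as claimed.

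\smallskip
\emph{Step 2: the mass bound, and part \textup{(a)}.}
Let $0<r<r'$, with $2\lambda r'<1$ and $W=B_{r'}(x)\Subset U$. By hypothesis there are chains $Q_i$ such that the masses in $W$ of $Q_i$ and of $M_i-g[\Sigma\cap W]-\partial Q_i$ tend to $0$. The slicing inequality (\cite[Theorem 5.7]{F}, \cite{DH1}) states that
\[
\int_r^{r'}\big|\partial(Q_i\res\overline B_s(x))-(\partial Q_i)\res\overline B_s(x)\big|\,ds\le|Q_i\res W|.
\]
So there are balls $K_i=\overline B_{s_i}(x)$, with $r<s_i<r'$, such that
\begin{equation}\label{cut}
M_i\res K_i-\partial(Q_i\res K_i)=g[\Sigma\cap K_i]+Z_i,\qquad|Z_i|\to0.
\end{equation}
Either $\mu_i(K_i)=0$, or $K_i\subset\{\dist(\cdot,\spt M_i)<2r'\}$ and \eqref{min} applies. In both cases $(1-2\lambda r')\mu_i(K_i)\le\Hh(\Sigma\cap W)+|Z_i|$. Letting $i\to\infty$ and then $r'\to r$ gives
\begin{equation}\label{upper}
\limsup_{i\to\infty}\mu_i(B_r(x))\le\frac{\Hh(\Sigma\cap\overline B_r(x))}{1-2\lambda r}.
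\end{equation}
If $x\notin\Sigma$ and $r$ is small, the right side is $0$. Then by \eqref{lower}, $B_{r/2}(x)$ misses $\spt M_i$ for large $i$. This proves (a).

\smallskip
\emph{Step 3: the density is at least $1$.}
Fix $\beta\in(\alpha,1)$ and put $\delta=\min\{c\,\eps^{m+3},\delta_A\}$. Choose $R\ge5$ with $R^m<(1+\delta)(R-2)^m$. Translate a given point of $\Sigma$ to $0$. Let $P$ be the oriented tangent plane there, and $\pi$ the projection onto $P$.

Dilating by a large factor, independent of $i$, makes $\lambda$ small and makes $\Sigma$ close to $P$ in $C^1$ on $\overline B_R$. So we may assume that $\overline B_R\subset U$, that $\lambda<\delta/(2R)$, that in $\overline B_R$ the manifold $\Sigma$ is the graph over $P$ of a function $f$ with $|f|<\eta/2$, and that
\[
\frac{e^{\lambda R}\,\Hh(\Sigma\cap\overline B_R)}{(1-2\lambda R)\,\omega(R-2)^m}<1+\delta.
\]
From now on $i$ is large. By \eqref{upper} and monotonicity,
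\begin{equation}\label{ratio}
\Theta_i(p,2)\le\Theta_i(p,R-2)\le1+\delta\qquad\text{for all }p\in B_2.
\end{equation}
By (a),
\begin{equation}\label{height}
\dist(\cdot,P)\le\eta/2\qquad\text{on }\spt M_i\cap\overline B_4.
\end{equation}
Apply $\pi_\#$ to \eqref{cut}, taking $x=0$, $r=3$ and $r'=4$. On $P\cap B_2$, the left side becomes $g_i[P]$ for some $g_i\in G$, by \eqref{height} and constancy. The right side becomes $g[P]+\pi_\#Z_i$. So $|g_i-g|\to0$, and by \eqref{discrete}, $g_i=g$ for large $i$. In view of \eqref{height}, this says that
\begin{equation}\label{degree}
\pi_\#(M_i\res B_3)=g[P]\qquad\text{in }B_2.
\end{equation}
For every $q\in\spt M_i\cap B_1$, \eqref{height} and \eqref{degree} show that $B_1(q)$ is good, with plane $q+P$. By \eqref{ratio} and Proposition~\ref{key}, $\Theta_i\ge1$ on $\spt M_i\cap B_1$.

\smallskip
\emph{Step 4: part \textup{(b)}.}
By \eqref{degree} there are points $q_i\in\spt M_i\cap\overline B_3$ with $\pi q_i=0$, and $q_i\to0$ by (a). By Step 3, Allard's theorem applies in $B_{1/2}(q_i)$. So in $B_{\kappa/2}(q_i)$ the sets $\spt M_i$ are graphs with a uniform $C^{1,\beta}$ bound. By (a), every subsequential $C^1$ limit of these graphs agrees with $\Sigma$ near $0$. Hence their tangent planes at $q_i$ converge to $P$.

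It follows that over a fixed small disk $D\subset P$ about $0$ they can be written as graphs of functions $f_i$ bounded in $C^{1,\beta}$. By (a), $f_i\to f$ uniformly, and hence in $C^{1,\alpha}$. Also by (a), $\spt M_i$ has no other points in $B_3\cap\pi^{-1}(D)$. Since $\pi$ is one-to-one on $\graph f_i$, \eqref{degree} shows that the multiplicity there is $g$. \qed

\section{Proof of Theorem \ref{main}}\label{last}

\emph{Sufficiency.}
Assume \eqref{sti}. After a rotation, $P$ is fixed. It is enough to consider mass-minimizing chains $M_i$ with no boundary in $B_1$ and $\Ff_{B_1}(M_i-g[P])\to0$, and to prove the conclusion for large $i$. Apply Theorem~\ref{general} with $U=B_1$ and $\Sigma=P\cap B_1$. For large $i$ we have $M_i=g[\graph f_i]$ in the cylinder
\[
\{x:|\pi x|<3/4,\ \dist(x,P)<1/2\}\supset B_{1/2},
\]
and $f_i\to0$ in $C^{1,\alpha}$. If $g=0$ we are done. Otherwise $f_i$ is a weak solution of the minimal surface system, since $H=0$. The interior Schauder estimates then give $f_i\to0$ in $C^{2,\alpha}(P\cap B_{1/2})$.

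\smallskip
\emph{Necessity.}
Suppose that \eqref{sti} fails. Then there are nonzero $a_n,b_n$ with $a_n+b_n=g$ and $|a_n|+|b_n|\to|g|$. Since closed balls in $G$ are compact, we may assume $a_n\to a$ and $b_n\to b$. Then $a+b=g$ and $|a|+|b|=|g|$. Let $D=P\cap B_2$, and let $\nu$ be a unit normal to $P$.
\begin{itemize}
\item If $a,b\ne0$, put $M_n=a[D]+b[D+\nu/n]$. For large $n$ this has two sheets in $B_{1/2}$.
\item Otherwise, say $b=0$, and put $M_n=a_n[D]$. Since $a_n\to g$ and $a_n\ne g$, we have $a_n\ne\pm g$ for large $n$.
\end{itemize}
In both cases $\Ff_{B_1}(M_n-g[P])\to0$, but for large $n$ the chain $M_n$ is not a graph of multiplicity $g$ in $B_{1/2}$. Finally, for every compactly supported $Q$,
\[
|M_n+\partial Q|\ge|\pi_\#(M_n+\partial Q)|=|\pi_\#M_n|=|M_n|.
\]
Subtracting $|M_n\res(\R^d\setminus K)|$ and using the triangle inequality gives \eqref{min} with $\lambda=0$. So $M_n$ is mass-minimizing, and no $\sigma$ has the stated property. \qed

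\begin{thebibliography}{DH2}

\bibitem[A]{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem[DH1]{DH1} T. De Pauw and R. Hardt, \emph{Rectifiable and flat $G$ chains in a metric space}, Amer. J. Math. \textbf{134} (2012), 1--69.

\bibitem[DH2]{DH2} T. De Pauw and R. Hardt, \emph{Some basic theorems on flat $G$ chains}, J. Math. Anal. Appl. \textbf{418} (2014), 1047--1061.

\bibitem[DZ]{DZ} T. De Pauw and R. Z\"ust, \emph{Partial regularity of almost minimizing rectifiable $G$ chains in Hilbert space}, Amer. J. Math. \textbf{141} (2019), 1591--1705.

\bibitem[F]{F} W. H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

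\bibitem[NV]{NV} A. Naber and D. Valtorta, \emph{The singular structure and regularity of stationary and minimizing varifolds}, arXiv:1505.03428.

\bibitem[S]{S} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem[SM]{SM} P. Strzelecki and H. von der Mosel, \emph{Tangent-point repulsive potentials for a class of non-smooth $m$-dimensional sets in $\R^n$. Part I}, J. Geom. Anal. \textbf{23} (2013), 1085--1139.

\bibitem[W1]{W99} B. White, \emph{Rectifiability of flat chains}, Ann. of Math. (2) \textbf{150} (1999), 165--184.

\bibitem[W2]{W} B. White, \emph{On the fundamental regularity theorem for mass-minimizing flat chains}, arXiv:2408.04083 (2024).

\end{thebibliography}

\end{document}
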